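\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\calclayout

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pc}[1]{\langle #1\rangle}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hw}{hw}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Sharp stable ranges for arrangements from root systems]{Sharp stable ranges for the cohomology of arrangements associated to root systems}
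\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperoctahedral group acts on the complement of the linear, toric, or elliptic arrangement of a root system of type B, C, or D. Bibby proved that the $i$-th rational cohomology is representation stable once the rank is at least $4i$. We show that in every case it stabilizes exactly at rank $3i+1$. We also find the exact onset of stability for each summand determined by the action of the sign changes and, with one family of exceptions, for each irreducible multiplicity in all large degrees. The proofs rest on a product formula which reduces the problem to configuration spaces of punctured spheres and to the first nonvanishing degree of one twisted cohomology group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be $\C$, $\C^\times$, or a complex elliptic curve $E$. A root system of type B$_n$, C$_n$, or D$_n$ determines an arrangement of hypersurfaces in $X^n$, and the hyperoctahedral group $W_n$ acts on its complement $M_n$. Bibby \cite{bibby} proved that in each of these nine families the $W_n$-representations $H^i(M_n;\Q)$ are uniformly representation stable, in the sense of Church and Farb \cite{churchfarb}, for $n\geq 4i$. This extended work of Church \cite{church} in type A and of Wilson \cite{wilson1} in the linear case. Stability has since been established for general orbit configuration spaces \cite{casto,bibbygadish}, but we know of no published improvement of the range for these families. For the linear arrangement of type A, Hersh and Reiner \cite{hershreiner} found that stability begins exactly at $n=3i+1$, and Bibby asked whether their result or methods extend to the other arrangements.

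We answer this question in Theorem \ref{thm:main}: \emph{in all nine families and for every $i\geq1$, the sequence $H^i(M_n;\Q)$ is uniformly representation stable for $n\geq 3i+1$, and not for $n\geq 3i$.} For $i\geq 2$ the same holds for the Weyl group of type D (Corollary \ref{cor:typeD}).

We then ask when each part of the cohomology stabilizes, and here the three choices of $X$ behave differently. Irreducible representations are labelled by pairs of partitions $\lambda=(\alpha,\beta)$. Let $H^i(M_n)\pc m$ be the sum of the constituents with $|\beta|=m$. Put $\delta(0)=0$, and for $m\geq1$ define $\delta(m)$ by the table
\begin{equation}\label{eq:delta}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & X=\C & X=\C^\times & X=E\\ \hline
m\text{ even} & m/2 & m/2 & m/2+1\\
m=1,3 & \infty & (m+1)/2 & (m+1)/2\\
m\geq5\text{ odd} & \infty & (m+1)/2 & (m+3)/2
\end{array}
\end{equation}
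Write $j=i-\delta(m)$. Theorem \ref{thm:pieces} says that $H^i(M_n)\pc m$ vanishes if $j<0$, stabilizes exactly at $n=m$ if $j=0$, and stabilizes exactly at $n=m+3j+1$ if $j\geq1$. It also says that the multiplicity of a single $\lambda$ is constant for $n\geq|\lambda|+j+1$. Theorem \ref{thm:single} shows that this last bound is exact whenever $i\geq|\lambda|^2+5$, apart from cases in which the multiplicity is zero and one case which belongs to type A, the configuration space of the sphere.

The starting point is that $X$ modulo inversion has genus zero. In Theorem \ref{thm:product} we use this to factor $H^*(M_n)\pc m$ into the cohomology of a configuration space of a punctured sphere and a representation $P_m^*$ which does not depend on $n$. The number $\delta(m)$ is the lowest degree of $P^*_m$, and we compute it from Bibby's description of layers. We do not compute all of $P^*_m$ in the elliptic case, so the stable multiplicities there remain unknown in general.

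Several ingredients come from earlier work. The idea of controlling stability by the first rows of the generators is that of Hersh and Reiner, who also treat individual multiplicities in type A. We phrase it using the dictionary of Sam and Snowden \cite{samsnowden}. For $X=\C$ the groups $P_m^*$ are among the twisted cohomology groups described by Henderson \cite{henderson}. Maassarani \cite{maassarani} applied the Leray--Hirsch theorem to orbit configuration spaces on the sphere. The Koszul complex that we meet for $X=E$ also appears in work of Pagaria \cite{pagaria} on type A.

\section{Arrangements}

\subsection{Arrangements from root systems}

All cohomology has rational coefficients. We write the group law of $X$ multiplicatively, with identity $e$ and two-torsion subgroup $X[2]$. Let $T=\{e\}$ in type B, $T=X[2]$ in type C, and $T=\emptyset$ in type D. As in \cite{bibby}, the arrangement in $X^n$ consists of
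\[
H_{ab}=\{x_a=x_b\},\qquad H'_{ab}=\{x_a=x_b^{-1}\},\qquad H_a^z=\{x_a=z\},
\]
for $a\neq b$ and $z\in T$. We denote its complement by $M_n$, for every $n\geq0$. Whatever the type under discussion, $N_n\subseteq M_n$ denotes the complement in type C.

Let $\pi:X\to\PP^1$ be $x^2$, $x+x^{-1}$, or the Weierstrass function $\wp$, according as $X$ is $\C$, $\C^\times$, or $E$. Its nonempty fibers are the orbits of inversion. The curve $Y=\pi(X\setminus T)$ is a sphere with $s$ punctures, where $s$ is as follows.
\[
\begin{array}{c|ccc}
 & X=\C & X=\C^\times & X=E\\ \hline
\text{B}&2&2&1\\
\text{C}&2&3&4\\
\text{D}&1&1&0
\end{array}
\]
If $s\geq1$, then $Y\subseteq\C$. In all cases $M_n$ is the preimage under $\pi^n$ of the ordered configuration space $\Conf_n(Y)$.

\subsection{Weyl group action}

The group $W_n=\Gamma_n\rtimes S_n$ acts on $M_n$. Here $\Gamma_n=(\Z/2)^n$ is generated by the maps $\epsilon_a$ inverting one coordinate. For a $W_n$-representation $V$, let $V^{(m)}$ be the subspace on which $\epsilon_1,\dots,\epsilon_m$ act by $-1$ and the other $\epsilon_a$ act by $1$. Let $V\pc m$ be the sum of its translates under $S_n$. Then
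\[
V=\bigoplus_m V\pc m,\qquad V\pc m=\Ind_{W_m\times W_{n-m}}^{W_n}V^{(m)}.
\]
Write $V_\beta$ for the irreducible representation of a symmetric group indexed by a partition $\beta$. For $\gamma\vdash n-m$ and $\beta\vdash m$, the irreducible representation of $W_n$ indexed by $(\gamma,\beta)$ is the one with $V=V\pc m$ and $V^{(m)}\cong V_\beta\boxtimes V_\gamma$ over $S_m\times S_{n-m}$.

Forgetting the last coordinate induces $\phi_n:H^i(M_n)\to H^i(M_{n+1})$, which respects these decompositions. Recall that an FI-module is a functor from finite sets and injections to vector spaces \cite{cef}. Forgetting and permuting the last $k$ coordinates makes
\[
\HH^i_m:\ k\mapsto H^i(M_{m+k})^{(m)}
\]
an FI-module with a commuting action of $S_m$. Finally, define the $S_m$-representations
\[
P^p_m=H^p(N_m)^{(m)}.
\]
They depend on $X$ but not on the type.

\subsection{A product formula}

Set
\[
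Z_{m,k}=\{(x,y)\in N_m\times\Conf_k(Y)\ |\ y_b\neq\pi(x_a)\text{ for all }a,b\},
\]
with $W_m$ acting on $x$.

\begin{lemma}\label{lem:gysin}
There are isomorphisms $H^i(M_{m+k})^{(m)}\cong H^i(Z_{m,k})^{(m)}$, compatible with $S_m$ and with the FI-structure in $k$.
\end{lemma}

\begin{proof}
The quotient of $M_{m+k}$ by $\epsilon_{m+1},\dots,\epsilon_{m+k}$ is the complex manifold $Z'$ defined like $Z_{m,k}$, with $M_m$ in place of $N_m$. By transfer, $H^i(M_{m+k})^{(m)}=H^i(Z')^{(m)}$.

We pass from $Z'$ to $Z_{m,k}$ by removing the loci $\{x_a\in X[2]\}$ for $a=1,\dots,m$ in turn. Each is empty or a closed smooth hypersurface of what remains. It is stable under $\Gamma_m$ and fixed pointwise by $\epsilon_a$. Since $\epsilon_a$ is holomorphic, it preserves the Thom class, so it acts trivially on the relative cohomology of this step. Each restriction map is therefore an isomorphism on the subspace where $\epsilon_1,\dots,\epsilon_m$ all act by $-1$. The composite is restriction from $Z'$ to $Z_{m,k}$, which has the stated compatibilities.
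\end{proof}

Fix $x^0\in N_m$ and let $\Sigma=Y\setminus\{\pi(x^0_1),\dots,\pi(x^0_m)\}$, a sphere with $s+m$ punctures. Let $F^q_m$ be the FI-module $k\mapsto H^q(\Conf_k\Sigma)$.

\begin{theorem}\label{thm:product}
Suppose that $s+m\geq1$. There is an action of $S_m$ on $F_m^q$, induced by orientation-preserving homeomorphisms of $\Sigma$ which permute the $m$ new punctures and fix the other $s$. The FI-module $\HH^i_m$ has a finite $S_m$-stable filtration whose quotients are
\[
P^p_m\otimes F_m^{i-p},\qquad 0\leq p\leq i,
\]
with $S_m$ acting diagonally.
\end{theorem}

\begin{proof}
The projection $\rho:Z_{m,k}\to N_m$ is pulled back from the Fadell--Neuwirth bundle $\Conf_{m+k}(Y)\to\Conf_m(Y)$ of \cite{fn}. Its base is connected and its fiber is $\Conf_k\Sigma$. We claim that every cohomology class of the fiber extends to a $\Gamma_m$-invariant class on $Z_{m,k}$.

If $s\geq1$, the fiber is the complement in $\C^k$ of the affine hyperplanes defined by
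\[
y_b-y_c,\qquad y_b-\pi(x_a),\qquad y_b-t\quad(t\in\C\setminus Y).
\]
By Brieskorn's theorem \cite{brieskorn}, its cohomology ring is generated by the pullbacks of a generator of $H^1(\C^\times)$ along these functions. The functions are defined, nowhere zero, and $\Gamma_m$-invariant on all of $Z_{m,k}$, which proves the claim. If $s=0$, then $X=E$, $m\geq1$, and each $\wp(x_a)$ is finite on $N_m$. We use the coordinates $w_b=1/(y_b-\wp(x_1))\in\C$ and argue in the same way with the functions $w_b-w_c$ and $w_b-1/(\wp(x_a)-\wp(x_1))$ for $a\geq2$.

By the claim, $R^q\rho_*\Q$ is constant and the Serre spectral sequence degenerates at
\[
E_2^{pq}=H^p(N_m)\otimes F^q_m(k).
\]
The group $W_m$ acts on $F^q_m(k)=H^0(N_m;R^q\rho_*\Q)$, and the claim shows that $\Gamma_m$ acts trivially. To describe the action of $w\in W_m$, join $x^0$ to $wx^0$ by a path, and extend the resulting motion of the points $\pi(x_a)$ to a compactly supported isotopy of $Y$. The end of this isotopy is a homeomorphism of $\Sigma$ of the stated kind, and it induces the action of $w$.

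The spectral sequence is natural for $W_m$ and for the FI-structure. Taking the subspace on which all $\epsilon_a$ act by $-1$ and applying Lemma \ref{lem:gysin} gives the result.
\end{proof}

The only case left out is $s=m=0$. There Lemma \ref{lem:gysin} gives $\HH^i_0(k)=H^i(\Conf_k\PP^1)$.

\section{Layers and the representations \texorpdfstring{$P_m$}{Pm}}

In this section we find the lowest degree in which $P^*_m$ is nonzero.

Throughout the rest of the paper, $U$ is a $\Q$-vector space with basis $u_1,u_2,\dots$, and $V(U)=(V\otimes U^{\otimes m})_{S_m}$ for an $S_m$-representation $V$. This functor is exact and faithful, and sends $V_\mu$ to the irreducible $\GL(U)$-representation $\Sch_\mu(U)$. We also put $L_b=H^{b-1}(\Conf_b\C)$. The representations $L_1$ and $L_2$ are trivial, $L_b$ restricts to the regular representation of $S_{b-1}$, and $L_b$ has no $S_b$-invariants for $b\geq3$ \cite{arnold,lehrersolomon}.

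\subsection{Blocks of a layer}

A layer is a connected component of an intersection of hypersurfaces of the arrangement. By \cite[Lemma 3.1]{abelian}, the Leray spectral sequence of $N_m\subseteq X^m$ has
\[
E_2^{pq}=\bigoplus_F H^p(F)\otimes H^q(M_F),
\]
where $F$ runs over the layers of codimension $q$ and $M_F$ is the complement of the arrangement of tangent hyperplanes along $F$. It degenerates at $E_2$ if $X$ is $\C$ or $\C^\times$, and at $E_3$ if $X=E$ \cite[Remark 3.5, Lemma 3.2]{abelian}.

By \cite[\S3.3]{bibby}, a layer divides $\{1,\dots,m\}$ into blocks of two kinds. On an \emph{unlabelled} block $B$, the coordinates agree up to prescribed inversions. Such a block contributes a factor $X$ to $F$ and a factor $L_{|B|}$ to $H^q(M_F)$. On a \emph{labelled} block, all coordinates equal one point of $X[2]$, and the block has codimension $|B|$.

The K\"unneth formula splits $E_2$ into summands indexed by a layer and by degrees $p_B$ on its factors $X$. We put $p_B=0$ for labelled blocks. The total degree of a summand is $\sum_B d_B$, where $d_B=p_B+|B|-1$ for unlabelled blocks and $d_B=|B|$ for labelled ones.

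The element $\prod_{a\in B}\epsilon_a$ preserves the layer and each hyperplane along it. It therefore acts trivially on $H^q(M_F)$, and by $(-1)^{p_B}$ on the summand. On $E_2^{(m)}$ it acts by $(-1)^{|B|}$. So a vector of $E_2^{(m)}$ has nonzero components only in summands with
\begin{equation}\label{eq:parity}
p_B\equiv|B|\pmod 2\quad\text{for all }B.
\end{equation}

Call an unlabelled block \emph{small} if $(|B|,p_B)$ is $(2,0)$ or $(1,1)$. Under \eqref{eq:parity}, the quantity $2d_B-|B|$ equals $0$ for small blocks of size two, equals $1$ for small blocks of size one, and is at least $2$ for all other blocks. Also $p+2q\geq m$, with equality exactly when all blocks are small. For $p+2q=m$, put $K^{pq}=(E_2^{pq})^{(m)}$. We have shown the following.

\begin{lemma}\label{lem:small}
The space $E_2^{(m)}$ vanishes in total degree less than $m/2$. In total degree $\lceil m/2\rceil$ it is $K^{0,m/2}$ if $m$ is even, and $K^{1,(m-1)/2}$ if $m$ is odd.\qed
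\end{lemma}

Let $\omega_{ab},\omega'_{ab}\in E_2^{0,1}$ be the canonical generators for $H_{ab}$ and $H'_{ab}$, and put $g_{ab}=\frac12(\omega'_{ab}-\omega_{ab})$. Then $g_{ab}=g_{ba}$, and both $\epsilon_a$ and $\epsilon_b$ act on it by $-1$. A basis of $K^{pq}$ consists of the products of $q$ classes $g_{ab}$ and $p$ basis vectors of $H^1(X)$, pulled back from single coordinates, in which each index occurs exactly once.

The next lemma is needed only for Corollary \ref{cor:typeD}.

\begin{lemma}\label{lem:row}
If $V_\beta$ occurs in $P^p_m$, then $\beta_1\leq p+1$.
\end{lemma}

\begin{proof}
Put $t=\beta_1$. There is a nonzero $S_t$-invariant vector of total degree $p$ in $E_2^{(m)}$. Choose a summand in which it has a nonzero component. After applying an element of $\Gamma_m$, we may assume that the coordinates within each unlabelled block are equal.

We have $|B\cap\{1,\dots,t\}|\leq d_B$ unless $B$ is unlabelled, $p_B=0$, and $B\subseteq\{1,\dots,t\}$. For such a block the permutations of $B$ fix the component, so $L_{|B|}$ has invariants. With \eqref{eq:parity} this gives $|B|=2=d_B+1$. There is at most one such block, because exchanging two of them would act on the component by $-1$. Summing over the blocks gives $t\leq p+1$.
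\end{proof}

\subsection{A Koszul complex}

Let $X=E$, and choose a basis $\xi,\eta$ of $H^1(E)$ whose product is the class of a point. The differential $d_2$ preserves $p+2q$, so the cohomology of $K$ is a direct summand of $E_\infty^{(m)}$. It sends $\omega_{ab}$ and $\omega'_{ab}$ to the classes $(\xi_a-\xi_b)(\eta_a-\eta_b)$ and $(\xi_a+\xi_b)(\eta_a+\eta_b)$ of their hypersurfaces. Hence
\begin{equation}\label{eq:d}
dg_{ab}=\xi_a\eta_b+\xi_b\eta_a,\qquad d\xi_a=d\eta_a=0.
\end{equation}
It follows that
\[
K^{pq}(U)=\Lambda^p(U\oplus U)\otimes\Lambda^q(\Sym^2U).
\]
Together these spaces form the exterior algebra on generators $\xi_a$, $\eta_a$, and $g_{ab}=g_{ba}$, with differential \eqref{eq:d}. The indices now refer to the basis of $U$ and may repeat.

This is the Chevalley--Eilenberg complex of a two-step nilpotent Lie algebra, whose cohomology is known from Kostant's theorem \cite{getzler}. The next lemma is therefore not new; see also \cite{pagaria}. We include a direct proof.

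\begin{lemma}\label{lem:koszul}
Let $H^{p,q}$ be the cohomology of $K$ at $K^{pq}$.
\begin{enumerate}
\item $H^{0,q}=0$ for $q\geq1$, and $H^{1,q}=0$ for $q\geq2$.
\item The groups $H^{1,0}$, $H^{1,1}$, $H^{2,q}$ for $q\geq0$, and $H^{3,q}$ for $q\geq1$ are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View $\Lambda^q(\Sym^2U)$ as the alternating tensors in $(\Sym^2U)^{\otimes q}$. Up to a nonzero scalar, the differential applies \eqref{eq:d} to the first factor. Since $d$ is injective on $\Sym^2U$, it is injective on $K^{0,q}(U)$.

The space $K^{1,q}(U)$ is the sum of a part involving $\xi$ and a part involving $\eta$. Their images are independent, and by symmetry it suffices to treat the first. Its elements are tensors $t_{a,bc,ef,\dots}$ which are symmetric within each pair and alternating in the pairs. We have $d(\xi_ag_{bc})=-\xi_a\xi_b\eta_c-\xi_a\xi_c\eta_b$, so $t$ is a cycle exactly when it is symmetric in $a$ and $b$. If $q\geq2$, a cycle is then also symmetric in $a$ and $e$, and hence in all of $a,b,c,e,f$. But exchanging $bc$ with $ef$ changes its sign, so $t=0$.

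(2) The elements $\xi_1$, $\xi_1g_{11}$, $\xi_1\xi_2$, and $\xi_1\xi_2\xi_3g_{11}$ are cycles. They are not boundaries, since every term of a boundary involves some $\eta_a$. For $q\geq1$ put
\[
c_q=\xi_1\eta_1\,g_{11}g_{12}\cdots g_{1q}.
\]
Both $c_q$ and $\xi_2c_q$ are cycles, because $\xi_1\eta_1\,dg_{1b}=0$.

The differential preserves the number of occurrences of each index, and the index $1$ occurs $q+3$ times in $c_q$. It occurs at most $q+2$ times in a monomial of $K^{0,q+1}(U)$, so $c_q$ is not a boundary. A monomial of $K^{1,q+1}(U)$ in which it occurs $q+3$ times is $\xi_1$ or $\eta_1$ times $g_{11}g_{1b_1}\cdots g_{1b_q}$, with distinct $b_l>1$. For $q\geq2$ the index $2$ occurs twice in $\xi_2c_q$, so $\xi_2c_q$ is not a boundary.
\end{proof}

\subsection{The lowest degree}

\begin{proposition}\label{prop:delta}
The least $p$ with $P^p_m\neq0$ is the number $\delta(m)$ of \eqref{eq:delta}, where $\delta(m)=\infty$ means that $P^*_m=0$. In particular $m/2\leq\delta(m)\leq m$ when $\delta(m)$ is finite.
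\end{proposition}

\begin{proof}
The case $m=0$ is clear. If $X=\C$, then every $p_B$ is zero, so \eqref{eq:parity} forces $m$ to be even. For $X=\C$ with $m$ even, and for $X=\C^\times$, the space in degree $\lceil m/2\rceil$ described in Lemma \ref{lem:small} is nonzero, and it survives because the spectral sequence degenerates at $E_2$.

Let $X=E$, and combine Lemmas \ref{lem:small} and \ref{lem:koszul}. For even $m\geq2$, nothing survives in degree $m/2$, and $H^{2,m/2-1}\neq0$ lies in the next degree. For odd $m$, the part that survives in degree $(m+1)/2$ is $H^{1,(m-1)/2}$, which is nonzero exactly when $m\leq3$. For odd $m\geq5$, the group $H^{3,(m-3)/2}\neq0$ lies in the next degree.
\end{proof}

\begin{remark}\label{rmk:euler}
The variety $N_m$ is affine, so $P^p_m=0$ for $p>m$. The group $W_m$ acts freely on it, so by the Lefschetz theorem $\sum(-1)^pP^p_m$ is a multiple of the regular representation of $S_m$. For $X=E$, the quotient $N_m/\Gamma_m$ is the configuration space of a sphere with four punctures, and thus $\sum(-1)^p\dim P^p_m=(-1)^m(m+1)!$. In particular $P^2_2$ consists of three copies of the regular representation of $S_2$.
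\end{remark}

\section{Representation stability}

\subsection{\texorpdfstring{$W_n$}{Wn}-representation stability}

For a pair of partitions $\lambda=(\alpha,\beta)$, put $|\lambda|=|\alpha|+|\beta|$. If $n\geq|\lambda|+\alpha_1$, let $V(\lambda)_n$ be the irreducible representation of $W_n$ indexed by $((n-|\lambda|,\alpha_1,\alpha_2,\dots),\beta)$. For smaller $n$ its multiplicity in any representation is taken to be zero.

A sequence of $W_n$-representations $V_n$ with $W_n$-equivariant maps $\phi_n:V_n\to V_{n+1}$ is \emph{uniformly representation stable} for $n\geq N$ if, in that range, $\phi_n$ is injective, its image generates $V_{n+1}$ under $W_{n+1}$, and the multiplicity of each $V(\lambda)_n$ is independent of $n$. It \emph{stabilizes sharply at $N$} if $N$ is the least such integer. We write $c^i_\lambda(n)$ for the multiplicity of $V(\lambda)_n$ in $H^i(M_n)$.

\subsection{FI-modules and highest weight vectors}

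For an FI-module $V$, the space $V(U)=\bigoplus_kV_k(U)$ is a $\GL(U)$-equivariant module over $\Sym(U)$ \cite{samsnowden}. Let $\hw_\alpha(V)_k$ be its space of highest weight vectors of weight $(k-|\alpha|,\alpha_1,\alpha_2,\dots)$, which is zero if this weight is not a partition. The functor $\hw_\alpha(-)_k$ is exact, and multiplication by $u_1$ is a natural map
\[
u_1:\hw_\alpha(V)_k\to\hw_\alpha(V)_{k+1}.
\]
For $\beta\vdash m$, put $\HH^i_\beta=\Hom_{S_m}(V_\beta,\HH^i_m)$. Then
\begin{equation}\label{eq:mult}
c^i_{(\alpha,\beta)}(n)=\dim\hw_\alpha(\HH^i_\beta)_{n-m}.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $k_0\geq0$. Suppose that $u_1$ is bijective on $\hw_\alpha(\HH^i_\beta)_k$ for all $\alpha$, all $\beta\vdash m$, and all $k\geq k_0$. Then $H^i(M_n)\pc m$ is uniformly representation stable for $n\geq m+k_0$.
\end{lemma}

\begin{proof}
The multiplicities are constant by \eqref{eq:mult}. Put $V=\HH^i_m$ and let $k\geq k_0$. If $V'$ is the kernel of $V_k\to V_{k+1}$, then $u_1$ kills $V'(U)$. So $V'(U)$ has no highest weight vector and $V'=0$. If $V''$ is the $S_{k+1}$-span of the image, then $V''(U)$ contains $u_1V_k(U)$. So it contains all highest weight vectors of $V_{k+1}(U)$, and $V''=V_{k+1}$. Both statements pass to $H^i(M_n)\pc m$, because it is the direct sum of the $S_n$-translates of $H^i(M_n)^{(m)}$ and $\phi_n$ maps distinct translates into distinct eigenspaces.
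\end{proof}

An FI-module $V$ is \emph{induced} if $V(U)\cong\Sym(U)\otimes G$ for a polynomial representation $G$. We call $V$ \emph{semi-induced} if it has a finite filtration with induced quotients. Its \emph{generators} are then the irreducible constituents $\Sch_\mu(U)$ of the corresponding representations $G$, counted with multiplicity. The following is a form of the lemmas in \cite[\S2.2]{hershreiner}.

\begin{lemma}\label{lem:pieri}
If $V$ is semi-induced, then $u_1$ is injective on every $\hw_\alpha(V)_k$. The dimension of this space is the number of generators $\Sch_\mu(U)$ such that $\mu/\alpha$ is a horizontal strip and $k\geq|\alpha|+\mu_1$.
\end{lemma}

\begin{proof}
By exactness we may assume that $V(U)=\Sym(U)\otimes\Sch_\mu(U)$. This is a free module, so $u_1$ is injective. By the Pieri rule the dimension is one if $k-|\alpha|\geq\mu_1\geq\alpha_1\geq\mu_2\geq\alpha_2\geq\cdots$, and zero otherwise.
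\end{proof}

\subsection{Configuration spaces in genus zero}

Let $\Sigma$ be a sphere with at least one puncture, and put $h=H^1(\Sigma)$. By Totaro \cite{totaro}, the $E_2$-term of the Leray spectral sequence of $\Conf_k\Sigma\subseteq\Sigma^k$ is the sum, over set partitions of $\{1,\dots,k\}$, of the spaces $\bigotimes_B H^*(\Sigma)\otimes L_{|B|}$. It is generated as an algebra by $H^1(\Sigma^k)$ and the classes $\omega_{ab}$. These classes survive, since each diagonal has a global equation $y_a-y_b$. So the sequence degenerates.

The FI-structure on $E_2$ adds singleton blocks carrying $1\in H^0(\Sigma)$. Hence $k\mapsto H^q(\Conf_k\Sigma)$ is semi-induced. Its generators form the degree $q$ part $G^q$ of the free graded-commutative algebra $G$ on
\begin{equation}\label{eq:gens}
L_b(U)\text{ in degree }b-1\ \ (b\geq2),\qquad h\otimes L_b(U)\text{ in degree }b\ \ (b\geq1).
\end{equation}
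Orientation-preserving homeomorphisms of $\Sigma$ fix the $\omega_{ab}$, so they act on $G$ through $h$.

Let $U'$ be the span of $u_2,u_3,\dots$. Let $R$ be the free graded-commutative algebra on one copy of $U'$ in each positive degree, together with one copy of $h$ in degree one and one in degree two.

\begin{lemma}\label{lem:gens}
Every constituent $\Sch_\mu(U)$ of $G^q$ satisfies $|\mu|\leq2q$ and $\mu_1\leq q+1$. Those with $|\mu|=2q$ make up $\Lambda^q(\Sym^2U)$. For $q\geq1$, the multiplicity space of $\Sch_{(q+1,\nu)}(U)$ in $G^q$ is that of $\Sch_\nu(U')$ in $R^{q-1}$, compatibly with the action on $h$. In particular the hook $(q+1,1^{q-1})$ occurs in $\Lambda^q(\Sym^2U)\subseteq G^q$.
\end{lemma}

\begin{proof}
Each space in \eqref{eq:gens} has polynomial degree at most twice its cohomological degree, with equality only for $L_2(U)=\Sym^2U$. This gives the statements on $|\mu|$.

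For $b\geq3$, the degree in $u_1$ of a weight vector of $L_b(U)$ is at most $b-1$, because $L_b$ has no invariants. For $b\geq2$, the part of degree exactly $b-1$ is $(L_b)_{S_{b-1}}\otimes U'\cong U'$. So only one generator has degree in $u_1$ greater than its cohomological degree, namely $\theta=u_1^2\in L_2(U)$. The excess is one, and $\theta$ squares to zero because it is odd. Thus $\mu_1\leq q+1$.

The generators for which the two degrees are equal are the copies of $U'$ just found, $h\otimes u_1$, and $h\otimes u_1^2$. So the part of $G^q$ of degree $q+1$ in $u_1$ is $\theta R^{q-1}$. Since this degree is maximal, a vector there is a highest weight vector for $\GL(U)$ exactly when it is one for $\GL(U')$. The hook comes from $\Lambda^{q-1}U'\subseteq R^{q-1}$.
\end{proof}

The closed sphere needs a separate argument.

\begin{lemma}\label{lem:sphere}
Let $i\geq1$ and let $Q^i$ be the FI-module $k\mapsto H^i(\Conf_k\PP^1)$. Then $\hw_\alpha(Q^i)=0$ if $|\alpha|>2i$, and $u_1$ is bijective on $\hw_\alpha(Q^i)_k$ for $k\geq|\alpha|+i+1$. For $\alpha=(i+1,1^{i-1})$ we have $\hw_\alpha(Q^i)_{3i+1}\neq0$.
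\end{lemma}

\begin{proof}
Put $A^q(k)=H^q(\Conf_k\C)$ and $B^q(k)=H^{q+2}(\Conf_k\PP^1,\Conf_k\C)$. The forgetful maps are maps of pairs, so we have an exact sequence of FI-modules
\[
A^{i-1}\to B^{i-2}\to Q^i\to A^i\to B^{i-1}.
\]
The complement of $\Conf_k\C$ is the disjoint union of the hypersurfaces $\{y_b=\infty\}\cong\Conf_{k-1}\C$, and the forgetful maps pull them back transversally. The Thom isomorphism thus gives $B^q(U)=U\otimes A^q(U)$. By Lemma \ref{lem:gens} and the Pieri rule, $B^q$ is semi-induced, with generators satisfying $|\mu|\leq2q+1$ and $\mu_1\leq q+2$.

So the generators of all four outer terms satisfy $|\mu|\leq2i$ and $\mu_1\leq i+1$. The first two assertions follow from Lemma \ref{lem:pieri} and the five lemma. If $|\alpha|=2i$, then $\hw_\alpha$ vanishes on $B^{i-2}$ and $B^{i-1}$, so $\hw_\alpha(Q^i)=\hw_\alpha(A^i)$. The last assertion now follows from Lemmas \ref{lem:pieri} and \ref{lem:gens}.
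\end{proof}

\subsection{Arrangements associated to root systems}

In this subsection $X$ is any of $\C$, $\C^\times$, $E$, and the type is any of B, C, D.

\begin{theorem}\label{thm:pieces}
Let $i,m\geq0$ and put $j=i-\delta(m)$.
\begin{enumerate}
\item Let $\lambda=(\alpha,\beta)$ with $|\beta|=m$. Then $c^i_\lambda(n)$ vanishes for all $n$ unless $|\alpha|\leq2j$, and it is constant for $n\geq|\lambda|+j+1$.
\item The sequence $H^i(M_n)\pc m$ is zero if $j<0$. It stabilizes sharply at $m$ if $j=0$, and sharply at $m+3j+1$ if $j\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $s+m\geq1$. By Theorem \ref{thm:product} and Proposition \ref{prop:delta}, the FI-module $\HH^i_\beta$ is semi-induced, and its generators make up
\begin{equation}\label{eq:allgens}
\bigoplus_{p=\delta(m)}^{i}\Hom_{S_m}\bigl(V_\beta,\ P^p_m\otimes G^{i-p}\bigr).
\end{equation}
This is zero if $j<0$. Otherwise all generators satisfy $|\mu|\leq2j$ and $\mu_1\leq j+1$, by Lemma \ref{lem:gens}. Lemma \ref{lem:pieri} shows that $\hw_\alpha(\HH^i_\beta)$ vanishes for $|\alpha|>2j$, and that $u_1$ is bijective on it for $k\geq|\alpha|+j+1$. With \eqref{eq:mult} this proves (1). By Lemma \ref{lem:criterion} it also gives stability for $n\geq m+3j+1$.

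Let $j\geq1$. Choose $V_\beta\subseteq P_m^{\delta(m)}$ and put $\alpha=(j+1,1^{j-1})$. The group $S_m$ acts trivially on $\Lambda^j(\Sym^2U)$, so $\Sch_\alpha(U)$ occurs in \eqref{eq:allgens}. By Lemma \ref{lem:pieri}, $c^i_\lambda(n)$ is positive for $n=m+3j+1$ and zero for smaller $n$. So the range is sharp.

If $j=0$, then all generators have $\mu=\emptyset$, and there is at least one for some $\beta$. So the sequence is nonzero and stable for $n\geq m$, and it is zero for $n<m$.

Finally, let $s=m=0$, so that $j=i$ and $\HH^i_0=Q^i$. The case $i=0$ is trivial. For $i\geq1$, Lemma \ref{lem:sphere} provides the same vanishing, bijectivity, and nonvanishing statements.
\end{proof}

\begin{theorem}\label{thm:main}
For the linear, toric, and elliptic arrangements of types B, C, and D, and for every $i\geq1$, the sequence of $W_n$-representations $H^i(M_n;\Q)$ stabilizes sharply at $n=3i+1$.
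\end{theorem}

\begin{proof}
The summand with $m=0$ stabilizes sharply at $3i+1$. Since $\delta(m)\geq m/2$, a nonzero summand with $m\geq1$ stabilizes either at $m\leq2i$ or at $m+3j+1\leq3i+1-m/2$.
\end{proof}

We now show that the bound on individual multiplicities is exact in large degrees.

\begin{theorem}\label{thm:single}
Let $\lambda=(\alpha,\beta)$ and $m=|\beta|$, with $\delta(m)$ finite. Suppose that $s+m\geq2$, or that $s+m=1$ and $\alpha\neq\emptyset$. If $i\geq|\lambda|^2+5$, then the least $N$ such that $c^i_\lambda(n)$ is constant for $n\geq N$ is
\[
N=|\lambda|+i+1-\delta(m).
\]
\end{theorem}

\begin{proof}
Put $a=|\alpha|$ and $j=i-\delta(m)$. It suffices to find $\Sch_\alpha(U')\otimes V_\beta$ in $P_m^{\delta(m)}\otimes R^{j-1}$. Indeed, Lemma \ref{lem:gens} then gives a generator $\mu=(j+1,\alpha)$ in \eqref{eq:allgens}, and by Lemma \ref{lem:pieri} the multiplicity increases at $n=|\lambda|+j+1$. Since $\delta(m)\leq m$, we have
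\[
j-1\geq\binom{a+1}2+m(m-1)+4.
\]

Suppose $s+m=1$, so that $S_m$ is trivial and $a\geq1$. Multiply the copies of $U'$ in degrees $1,\dots,a-1$ and one copy in a suitable degree at least $a$. This gives $(U')^{\otimes a}\subseteq R^{j-1}$, which contains $\Sch_\alpha(U')$.

Suppose $s+m\geq2$, so that $h\neq0$. Write $j-1=\binom{a+1}2+2l+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $l\geq\binom m2+2$. Using the copies of $U'$ in degrees $1,\dots,a$, we get
\[
(U')^{\otimes a}\otimes\Lambda^\varepsilon h\otimes\Sym^lh\subseteq R^{j-1}.
\]
It remains to see that $P_m^{\delta(m)}\otimes\Lambda^\varepsilon h\otimes\Sym^lh$ contains every irreducible representation of $S_m$. All three factors are nonzero, so it is enough that one factor has this property. There is nothing to prove for $m\leq1$. In general, $h$ is the subspace of sum zero in the permutation representation on the punctures.

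If $m\geq3$, then $h$ contains the reflection representation of $S_m$. The symmetric algebra of the latter is the tensor product of its invariants, which are nonzero in every degree at least two, with the coinvariant algebra, which is the regular representation and lies in degrees at most $\binom m2$. So $\Sym^lh$ has the property. If $m=2$ and $s\geq1$, then $h$ contains the regular representation, and so does $\Sym^lh$. If $m=2$ and $s=0$, then $X=E$, and $P^2_2$ has the property by Remark \ref{rmk:euler}.
\end{proof}

\begin{remark}
If $s+m=1$ and $\alpha=\emptyset$, then $h=0$ and $P^*_m$ lies in degree $m$. Since $G^q$ then has no one-row constituent for $q\geq2$, the multiplicity is zero for $j\geq2$. The remaining case, $s=m=0$, concerns the $S_n$-representations $H^i(\Conf_n\PP^1)$. There we claim only the statements of Theorem \ref{thm:pieces}.
\end{remark}

Let $D_n\subseteq W_n$ be the Weyl group of type D. Following Wilson \cite{wilson2}, we label its representations by restricting the $V(\lambda)_n$. The representations indexed by $(\gamma,\beta)$ and $(\beta,\gamma)$ have the same restriction, which is irreducible exactly when $\gamma\neq\beta$, and there are no other coincidences \cite[\S5.6]{geckpfeiffer}. Our last result shows that these ambiguities do not delay stability.

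\begin{corollary}\label{cor:typeD}
Suppose that $i\geq2$ and $n\geq3i+1$, or that $i=1$ and $n\geq5$. Then the distinct irreducible constituents of $H^i(M_n)$ remain irreducible and distinct under $D_n$. For $i\geq2$, the sequence of $D_n$-representations $H^i(M_n)$ stabilizes sharply at $3i+1$.
\end{corollary}

\begin{proof}
We first show that $\beta_1\leq i+1$ whenever $(\gamma,\beta)$ occurs in $H^i(M_n)$. We may assume $m=|\beta|\geq1$. By \eqref{eq:allgens}, $V_\beta$ occurs in $P^p_m\otimes h^{\otimes l}$ for some $l\leq i-p$. Tensoring with $h$ moves at most one box of a partition, so the claim follows from Lemma \ref{lem:row}.

Now suppose that $(\gamma,\beta)$ and $(\beta,\gamma)$ both occur, possibly with $\gamma=\beta$. Write the first as $V(\lambda)_n$ with $\lambda=(\alpha,\beta)$. Theorem \ref{thm:pieces} gives $|\lambda|\leq2i$, so $n=\gamma_1+|\lambda|\leq3i+1$.

If $n=3i+1$, then $|\lambda|=2i$ and $\gamma_1=i+1$, and by symmetry $\beta_1=i+1$. A generator in \eqref{eq:allgens} which contributes to $\lambda$ satisfies
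\[
2i-m=|\alpha|\leq|\mu|\leq2(i-p)\leq2i-m.
\]
So $p=m/2$, and the generator comes from $P^p_m\otimes\Lambda^{i-p}(\Sym^2U)$. Hence $V_\beta$ occurs in $P_m^{m/2}$, and Lemma \ref{lem:row} forces $m=2i$. By symmetry $n-m=2i$, so $i=1$. This proves the first assertion.

The image of $\phi_n$ is fixed by $\epsilon_{n+1}$, so its spans under $D_{n+1}$ and $W_{n+1}$ agree. Stability therefore follows from Theorem \ref{thm:main}. It is sharp because the label $((i+1,1^{i-1}),\emptyset)$ occurs for all large $n$ and is not defined for $n=3i$.
\end{proof}

\subsection{Examples and computations}

\begin{example}
The following table lists the value of $n$ at which $H^2(M_n)\pc m$ stabilizes, in any of the types B, C, D. A dash means that the summand is zero, as are all summands with $m\geq5$.
\[
\begin{array}{c|ccccc}
m&0&1&2&3&4\\ \hline
X=\C&7&-&6&-&4\\
X=\C^\times&7&5&6&3&4\\
X=E&7&5&2&3&-
\end{array}
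\]
\end{example}

\begin{example}
Put $p_m(t)=\sum_p\dim P^p_m\,t^p$. By Theorem \ref{thm:product}, the Poincar\'e polynomial of $M_n$ is that of $\Conf_n(Y)$ plus
\[
\sum_{m=1}^n\binom nm\,p_m(t)\prod_{l=0}^{n-m-1}\bigl(1+(s+m+l-1)t\bigr).
\]
So for each $X$, one sequence of polynomials determines the Betti numbers in all three types.

For $X=E$, the proof of Lemma \ref{lem:koszul} shows that $H^{1,1}(U)$ is two copies of $\Sym^3U$. With Remark \ref{rmk:euler} this gives
\[
p_1=2t,\qquad p_2=6t^2,\qquad p_3=2t^2+26t^3.
\]
For instance, the elliptic complement of type D$_3$ has Poincar\'e polynomial $1+6t+26t^2+45t^3$. In type D$_n$ with $n\geq3$, the space $H^1(\Conf_n\PP^1)$ has dimension $\binom n2-n$, so the first Betti number is $\binom n2+n$. For $n\geq4$ this corrects the entry $2n$ in the table of \cite[\S4.4]{bibby}.
\end{example}

\end{document}
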